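\documentclass[pre,aps,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Maximal entropy production in a random flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a flow with Gaussian divergence, we bound the entropy production by an explicit functional of the Eulerian pair correlation function. The bound holds at any time and any amplitude, needs no Markov property, and gives the exact maximum over all flows with that correlation function. For completely monotone correlations it says that the Lagrangian Green-Kubo integral, which is minus the sum of the Lyapunov exponents, never exceeds the Eulerian one.
\end{abstract}
\maketitle

\section{Introduction}

We ask how fast a random flow can drive a system away from equilibrium. Let a density $n(t,{\bf r})$ be carried by a velocity field ${\bf v}(t,{\bf r})$ on a compact phase space of volume $V$,
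\begin{equation}
\partial_t n+{\rm div}\,n{\bf v}=0,\qquad n(0,{\bf r})=1/V .
\end{equation}
If $\omega={\rm div}\,{\bf v}$ does not vanish, the Gibbs entropy $S=-\int n\ln n\,d{\bf r}$ can fall below its initial value. Let ${\bf q}(t)$ be a Lagrangian trajectory and $J(t)=\exp\int_0^t\omega(t',{\bf q}(t'))dt'$ the Jacobian of the flow along it. We write $\langle\ldots\rangle$ for the average over the velocity, and $\langle\ldots\rangle_0$ when we also average over a uniformly distributed ${\bf q}(0)$. The mean entropy loss, the entropy production rate and the long-time rate of loss are
\begin{equation}
H(T)=\langle S(0)-S(T)\rangle=-\langle\ln J(T)\rangle_0,\qquad
\Gamma(t)=-\dot H=\langle\omega(t,{\bf q}(t))\rangle_0,\qquad
\sigma=\limsup_{T\to\infty}\frac{H(T)}{T}.
\end{equation}
When the Lyapunov exponents $\lambda_i$ exist, $\sigma=-\langle\sum\lambda_i\rangle_0$. Falkovich and Fouxon \cite{FF} showed that for stationary statistics
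\begin{equation}
\Gamma(t)=-\int_0^t\langle\omega(0,{\bf q}(0))\,\omega(t',{\bf q}(t'))\rangle_0\,dt' .
\label{FF}
\end{equation}
Thus $\sigma$ is an integral of the Green-Kubo type, and it is non-negative \cite{Ruelle,FF,Fouxon}. The correlation function in (\ref{FF}) is Lagrangian, so it cannot be evaluated without solving the dynamics. Here we find exactly how large $\sigma$ can be when only the correlations at a fixed point are given.

The result is simplest when $\omega=\sum_j a_j(t)\phi_j({\bf r})$, where $\sum_j\phi_j^2=1$ and the $a_j$ are independent centered stationary Gaussian processes with a common correlation function $\chi(t)$. Then $\chi(t)=\langle\omega(t,{\bf r})\omega(0,{\bf r})\rangle$ at every point. The rest of the velocity is solenoidal. It may be arbitrarily strong and non-Gaussian, and it may depend on the current values $a_j(t)$, though not on their past or future. Define
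\begin{equation}
g[\chi]=\sup_{{\rm Re}\,z>0}\frac{|\tilde\chi(z)|^2}{{\rm Re}\,\tilde\chi(z)},\qquad
\tilde\chi(z)=\int_0^\infty e^{-zt}\chi(t)\,dt .
\label{g}
\end{equation}
Our main result is the pair of relations
\begin{eqnarray}
&&\frac1g\int_0^T\Gamma^2(t)\,dt\le H(T)\le gT\quad\mbox{for all }T,\label{main}\\
&&\sup\sigma=g[\chi].\label{max}
\end{eqnarray}
The supremum is over all flows of this kind with the given $\chi$, in all dimensions, and (\ref{max}) holds also when $g=\infty$. The same constant controls the density moments, that is the R\'enyi entropies:
\begin{equation}
\Big\langle\int [Vn(T,{\bf r})]^\alpha\,\frac{d{\bf r}}{V}\Big\rangle\le e^{\alpha(\alpha-1)gT},\qquad \alpha\ge1\ \mbox{ or }\ \alpha\le0 .
\label{mom}
\end{equation}
We derive (\ref{main}) and (\ref{mom}) for general Gaussian amplitudes, with $g$ replaced by the constant $D$ of (\ref{D}). For a homogeneous flow on a torus with independent potential and solenoidal parts, $D=\sum_{\bf k}g[c_{\bf k}]$, where $c_{\bf k}(t)$ is the correlation function of the Fourier mode $\omega_{\bf k}$.

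An important case is that of completely monotone correlations, which are positive superpositions of exponentials $e^{-\gamma|t|}$. They include Ornstein-Uhlenbeck flows, stretched exponentials and power-law memory. Then $g=\int_0^\infty\chi\,dt$ (see the Appendix), and for a homogeneous flow
\begin{equation}
0\le-\sum\lambda_i\le\int_0^\infty\langle\omega(t,{\bf r})\,\omega(0,{\bf r})\rangle\,dt .
\label{LE}
\end{equation}
The right-hand side is the value of $-\sum\lambda_i$ in the white-in-time (Kraichnan) model, where (\ref{mom}) is an equality too \cite{LeJan,FGV}. So particles may linger in the sinks of a time-correlated flow, but they never lose entropy faster than in the white flow with the same Eulerian integral. The situation is opposite if $\chi$ has no cusp at $t=0$. Then $g=\infty$, and (\ref{max}) shows that $\chi$ alone sets no bound on $\sigma$. Whether such a bound exists for these smoother flows in a fixed dimension, with an independent solenoidal part, is not settled here.

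At a finite correlation time, $\sum\lambda_i$ has been studied numerically and in special models \cite{BDES,DMV}, and by asymptotic expansions in the Kubo number \cite{GM}. The small-Kubo series of \cite{GM} for Ornstein-Uhlenbeck flows is divergent. By (\ref{LE}), in a periodic box the first term of such a series is a bound at all Kubo numbers. For Markov flows there are exact expressions for the exponents through relative entropy \cite{Bax} and Fisher information \cite{BBP}, which have mainly been used for lower bounds \cite{BBP,LLZ}. For Ornstein-Uhlenbeck amplitudes with a regular stationary density, (\ref{LE}) could also be obtained from an identity of the type of \cite{BBP} and the Cauchy-Schwarz inequality. The closest earlier upper bounds known to us concern incompressible Markov flows, where Lagrangian correlation integrals are estimated by dropping the antisymmetric part of the generator \cite{FK,KLO}. They correspond to (\ref{LE}) at leading order in the compressibility.

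Our derivation borrows the idea of Lyons and Zheng \cite{LZ}, who wrote an additive functional of a reversible Markov process as the difference of a forward and a backward martingale. We construct such a decomposition without the Markov property. The condition it requires is the strict passivity of systems theory \cite{Willems}. We then show that the resulting constant is optimal.

\section{General considerations}\label{sec:general}

The phase space is a compact Riemannian manifold without boundary, for example a torus or a sphere. The velocity is
\begin{equation}
{\bf v}(t,{\bf r})={\bf u}(t,{\bf r})+\sum_{j=1}^m a_j(t)\,{\bf w}_j({\bf r}),\qquad {\rm div}\,{\bf u}=0 .
\label{class}
\end{equation}
The ${\bf w}_j$ are fixed $C^2$ fields. The vector $a(t)$ is a centered stationary Gaussian process with continuous realizations and correlation matrix $C(t)=\langle a(t)a(0)^{\sf T}\rangle$. The field ${\bf u}(t,\cdot)$ is a measurable function of $t$, of $a(t)$, and of a random element $\eta$ independent of $a$. We assume that it is $C^1$ in ${\bf r}$, with a $C^1$ norm locally integrable in time, so that the flow exists. Its stationarity matters only for the interpretation (\ref{FF}). We have $\omega=a\cdot\phi$ with $\phi_j={\rm div}\,{\bf w}_j$.

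Let $\tilde C(z)$ be the Laplace transform of $C$. Let $G$ be a real symmetric positive definite matrix such that
\begin{equation}
\tilde C(z)+\tilde C(z)^\dagger\ge 2\,\tilde C(z)^\dagger G^{-1}\tilde C(z)\quad\mbox{for }{\rm Re}\,z>0,
\label{pass}
\end{equation}
and put
\begin{equation}
D=\sup_{\bf r}\,\phi({\bf r})^{\sf T}G\,\phi({\bf r}).
\label{D}
\end{equation}
We exclude the trivial case $D=0$. For independent amplitudes with correlation functions $\chi_j$ one can take $G={\rm diag}\,g[\chi_j]$. In the setting of the Introduction this gives $D=g$.

We first rewrite (\ref{pass}) in the time domain. Fix $T$, let $(f,h)=\int_0^Tf\cdot h\,dt$, and define
$$(Kf)(t)=\int_0^tC(t-t')f(t')\,dt' .$$
Extend a square-integrable $f$ by zero to $t>T$. The Plancherel theorem and (\ref{pass}) on the line ${\rm Re}\,z=p>0$ give
$$\int_0^\infty e^{-2pt}\left[f\cdot Kf-Kf\cdot G^{-1}Kf\right]dt\ge0 .$$
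The integrand is non-positive for $t>T$, so that part may be dropped. Letting $p\to0$ we find
\begin{equation}
(f,Kf)\ge(Kf,G^{-1}Kf).
\label{passt}
\end{equation}

We now represent $a(t)$ as a difference of two white noises. Consider centered jointly Gaussian variables $B_\pm(f)=\int_0^Tf\cdot dB_\pm$ with covariances
\begin{equation}
\langle B_\pm(f)B_\pm(h)\rangle=\tfrac12(h,Gf),\qquad
\langle B_-(h)B_+(f)\rangle=\tfrac12(h,Gf)-(h,Kf).
\label{cov}
\end{equation}
They exist because this form is non-negative. Indeed, the variance that it assigns to $B_+(f)+B_-(h)$ is
$$\tfrac12(\xi,G\xi)+2\left[(f,Kf)-(Kf,G^{-1}Kf)\right],\qquad \xi=h+f-2G^{-1}Kf,$$
which is non-negative by (\ref{passt}). Each of $B_\pm(t)$ is a Brownian motion with covariance $Gt/2$. The variance of $B_+(f)-B_-(f)$ equals $2(f,Kf)$, which is also the variance of $(f,a)$. Hence $B_+-B_-$ has the law of $\int_0^ta\,dt'$. All our estimates concern laws, so we may take
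\begin{equation}
a(t)\,dt=dB_+(t)-dB_-(t),\qquad 0\le t\le T,
\label{inout}
\end{equation}
with $B_\pm$ independent of $\eta$. The two noises play the roles of the incoming and outgoing fields of scattering theory \cite{GC}.

The cross-correlation in (\ref{cov}) vanishes if $h$ is supported before some time $t$ and $f$ after it. Since the variables are Gaussian, this has two consequences. The increments of $B_+$ after $t$ are independent of the increments of both noises before $t$. The increments of $B_-$ before $t$ are independent of the increments of both noises after $t$.

Correspondingly, we use two ensembles of trajectories. In $\langle\ldots\rangle_0$ the initial point ${\bf q}(0)$ is uniform and independent of $B_\pm$ and $\eta$. In $\langle\ldots\rangle_T$ the same is true of the final point ${\bf q}(T)$. The change of variables ${\bf q}(0)\to{\bf q}(T)$ in a fixed realization gives, for any non-negative $F$,
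\begin{equation}
\langle F\rangle_T=\langle J(T)F\rangle_0 .
\label{change}
\end{equation}

For a non-random $C^1$ function $b(t)$ let
\begin{equation}
M_\pm[b]=\int_0^Tb(t)\,\phi({\bf q}(t))\cdot dB_\pm(t),\qquad
Q[b]=\int_0^Tb^2\,\phi({\bf q})^{\sf T}G\,\phi({\bf q})\,dt\le D\int_0^Tb^2dt .
\end{equation}
The function $b(t)\phi({\bf q}(t))$ is continuous and of bounded variation. Therefore $M_\pm$ are ordinary Stieltjes integrals, and their values do not depend on where the integrand is evaluated in the Riemann sums. By (\ref{inout}),
\begin{equation}
\int_0^Tb(t)\,\omega(t,{\bf q}(t))\,dt=M_+[b]-M_-[b].
\label{dec}
\end{equation}

In the first ensemble ${\bf q}(t)$ is determined by ${\bf q}(0)$, $\eta$ and the increments of the noises before $t$. So $M_+$ is an It\^o integral. In the second ensemble ${\bf q}(t)$ is determined by ${\bf q}(T)$, $\eta$ and the increments after $t$. So $M_-$ is an It\^o integral in reversed time. This is where we use that ${\bf u}$ depends only on the current value of $a$. Both integrals have the bounded quadratic variation $Q[b]/2$. The martingale property and (\ref{change}) give
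\begin{equation}
\langle M_+[b]\rangle_0=0,\qquad
\big\langle e^{M_+[b]-Q[b]/4}\big\rangle_0=1,\qquad
\big\langle J(T)\,e^{M_-[b]-Q[b]/4}\big\rangle_0=1 .
\label{mart}
\end{equation}

The number of modes plays no role. Suppose there are countably many independent groups of amplitudes, the series (\ref{class}) converges in $C^2$ uniformly on bounded time intervals, and $D<\infty$ for a block-diagonal $G$. We construct $B_\pm$ for each group separately. The series for $M_+$ and $M_-$ converge in mean square in the first and the second ensemble respectively. By (\ref{change}) they converge in probability in both, and (\ref{dec}) and (\ref{mart}) remain valid. In all cases $\langle\max_{\bf r}|\omega|\rangle<\infty$, since $\omega$ is a continuous Gaussian field.

\section{Entropy}\label{sec:entropy}

Averaging (\ref{dec}) and using the first identity in (\ref{mart}), we have $\langle M_-[b]\rangle_0=-\int_0^Tb\,\Gamma\,dt$. Jensen's inequality applied to the last identity gives
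$$\langle\ln J(T)+M_-[b]-Q[b]/4\rangle_0\le0 .$$
Hence
\begin{equation}
-\int_0^Tb\,\Gamma\,dt-\frac D4\int_0^Tb^2\,dt\le H(T).
\end{equation}
The function $\Gamma$ is bounded, so we may let $b\to-2\Gamma/D$ in $L^2$. We obtain
\begin{equation}
\int_0^T\Gamma^2dt\le D\,H(T).
\label{second}
\end{equation}
Since $H^2\le T\int_0^T\Gamma^2dt$, it follows that $H(T)\le DT$. This proves (\ref{main}).

The inequality (\ref{second}) strengthens the statement $H\ge0$. It was noted in \cite{FF} that $\Gamma(t)$ need not keep its sign. Writing (\ref{second}) as
\begin{equation}
\frac1T\int_0^T\Big(\Gamma+\frac D2\Big)^2dt\le\frac{D^2}4,
\end{equation}
we see that $\Gamma$ is nevertheless confined to the interval $[-D,0]$ in the mean-square sense.

Let us now consider the fluctuations. Write $J=J(T)$, $M_\pm=M_\pm[1]$ and $Q=Q[1]$, so that $\ln J=M_+-M_-$. For real $s\ne1/2$ put
$$Y_+=e^{2sM_+-s^2Q},\qquad Y_-=J\,e^{-2(s-1)M_--(s-1)^2Q},\qquad \theta=\frac{s-1}{2s-1}.$$
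By (\ref{mart}) with $b=2s$ and $b=-2(s-1)$, both $Y_\pm$ have unit mean in the first ensemble. Adding the exponents we find
\begin{equation}
Y_+^{\theta}\,Y_-^{1-\theta}=J^s\,e^{-s(s-1)Q}.
\label{YY}
\end{equation}
If $s\ge1$ or $s\le0$, then $0\le\theta\le1$ and the function $x^\theta y^{1-\theta}$ is concave. The mean of (\ref{YY}) is then at most one. If $0<s<1$, then $\theta$ lies outside $[0,1]$, the function is convex, and the mean is at least one. Using $Q\le DT$, and continuity at $s=1/2$, we arrive at
\begin{equation}
\frac{\ln\langle J^s(T)\rangle_0}{s(s-1)}\le DT\qquad\mbox{for all real }s\ne0,1 .
\label{renyi}
\end{equation}
Along a trajectory $Vn=1/J$, so the left-hand side of (\ref{mom}) equals $\langle J^{1-\alpha}\rangle_0$. Thus (\ref{renyi}) contains (\ref{mom}).

The bound also holds for individual trajectories. Chebyshev's inequality, with $s=-\delta/2D$ and with $s=1$, gives for any $\delta>0$
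\begin{equation}
{\rm Prob}\{\ln J\le-(D+\delta)T\}\le e^{-\delta^2T/4D},\qquad
{\rm Prob}\{\ln J\ge\delta T\}\le e^{-\delta T}.
\end{equation}
We apply the Borel-Cantelli lemma at integer times. The change of $\ln J$ between the times $l$ and $l+1$ is at most $\int_l^{l+1}\max_{\bf r}|\omega|\,dt$. These integrals are identically distributed with finite mean, so they are $o(l)$ almost surely. We conclude that for almost every realization and initial point
\begin{equation}
-D\le\liminf_{T\to\infty}\frac{\ln J(T)}T\le\limsup_{T\to\infty}\frac{\ln J(T)}T\le0 .
\label{as}
\end{equation}
In particular $-D\le\sum\lambda_i\le0$ wherever the exponents exist. No convergence of the integral (\ref{FF}) has been assumed.

\section{Maximal entropy production}\label{sec:max}

We now prove (\ref{max}). The inequality $\sigma\le g$ is already established. Fix a real correlation function $\chi$ with $\chi_0=\chi(0)>0$ and a point $z$ with ${\rm Re}\,z>0$. Put
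$$g_z=\frac{|\tilde\chi(z)|^2}{{\rm Re}\,\tilde\chi(z)}=\frac1{{\rm Re}\,[1/\tilde\chi(z)]}.$$
It suffices to construct stationary flows with $\sigma\ge g_z-\epsilon$ for any $\epsilon>0$.

Take the unit sphere in $\mathbb C^N$, of dimension $d=2N-1$. Let the $2N$ real components of $a(t)\in\mathbb C^N$ be independent processes with the correlation function $\chi$. For real $\nu$ and $\beta$ let
\begin{equation}
{\bf v}=i\nu\,{\bf r}-\frac{i\beta}{2N}\,(a^\dagger{\bf r})\,a-\frac1d\left[a-({\rm Re}\,a^\dagger{\bf r})\,{\bf r}\right].
\label{sphere}
\end{equation}
The first two terms are given by an anti-Hermitian matrix. They generate rotations and form the solenoidal field ${\bf u}$. The first shifts all frequencies, and the second produces an additional shift in the direction of the current amplitude only. The bracket is the gradient on the sphere of the linear function ${\rm Re}\,a^\dagger{\bf r}$, whose Laplacian is $-d$ times the function itself. Hence $\omega={\rm Re}\,a^\dagger{\bf r}$. The $\phi_j$ are the real coordinates of ${\bf r}$, and $\sum\phi_j^2=1$ as required.

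Put $\zeta(t)=a(t)^\dagger{\bf q}(t)$, so that $\dot H=-{\rm Re}\langle\zeta\rangle_0$. We first bound $\zeta$ uniformly in $N$. In the ensemble $\langle\ldots\rangle_t$ the point ${\bf q}(t)$ is independent of $a$. The real and imaginary parts of $\zeta(t)$ are then independent Gaussian variables of variance $\chi_0$. By (\ref{change}),
$$\big\langle J(t)\,e^{|\zeta(t)|^2/4\chi_0}\big\rangle_0=2 .$$
Jensen's inequality gives $\langle|\zeta|^2\rangle_0\le4\chi_0(H+\ln2)$, and therefore $\dot H\le2\sqrt{\chi_0(H+\ln2)}$. Integrating, we find
\begin{equation}
\langle|\zeta(t)|^2\rangle_0^{1/2}\le2\sqrt{\chi_0}\,\big(\sqrt{\ln2}+\sqrt{\chi_0}\,t\big).
\label{apriori}
\end{equation}

Next we write $\dot{\bf q}={\bf v}$ in integral form and multiply by $a(t)^\dagger$:
\begin{equation}
\zeta(t)=e^{i\nu t}a(t)^\dagger{\bf q}(0)-\int_0^te^{i\nu(t-t')}\left[\frac{a(t)^\dagger a(t')}{2N}\Big(\frac{2N}d+i\beta\zeta(t')\Big)-\frac{{\rm Re}\,\zeta(t')}d\,a(t)^\dagger{\bf q}(t')\right]dt' .
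\end{equation}
The first term has zero mean. The ratio $a(t)^\dagger a(t')/2N$ is an average of $N$ independent terms, and it differs from $\chi(t-t')$ by $O(N^{-1/2})$ in the root mean square. In the last term $|a(t)^\dagger{\bf q}(t')|\le|a(t)|$, whose root mean square is $\sqrt{2N\chi_0}$. The Cauchy-Schwarz inequality and (\ref{apriori}) show that $y_N=\langle\zeta\rangle_0$ satisfies
\begin{equation}
y_N(t)=-\int_0^te^{i\nu(t-t')}\chi(t-t')\left[1+i\beta y_N(t')\right]dt'+O(N^{-1/2}),
\label{volterra}
\end{equation}
uniformly on bounded time intervals. By Gronwall's lemma, $y_N$ converges on such intervals to the solution $y$ of (\ref{volterra}) without the error term. So $H(t)$ converges to $H_\infty(t)=-{\rm Re}\int_0^ty\,dt'$.

By (\ref{apriori}), $y$ grows at most linearly, and we may take the Laplace transform of its equation at any $p>0$. The result is
\begin{equation}
p^2\int_0^\infty e^{-pt}H_\infty(t)\,dt={\rm Re}\,\frac1{1/\tilde\chi(p-i\nu)+i\beta}.
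\end{equation}
Choose $p-i\nu=z$ and $\beta=-{\rm Im}\,[1/\tilde\chi(z)]$. The right-hand side is then $g_z$. Since $p^2\int_0^\infty te^{-pt}dt=1$, there is a $T>0$ with $H_\infty(T)\ge g_zT$. We fix $N$ so large that $H(T)\ge(g_z-\epsilon/2)T$.

It remains to sustain this rate forever. We alternate intervals of length $T$ with short windows of length $\delta$. During the $l$-th window we add to ${\bf u}$ a rigid rotation which, acting alone, would perform a Haar-distributed rotation $R_l\in SO(2N)$. The $R_l$ are independent of each other and of $a$, so they are a part of $\eta$.

Let ${\bf q}_l$ be the position at the start of the window. The point $R_l{\bf q}_l$ is uniform and independent of $a$. Passing to the rotating frame, we see that the position at the end of the window differs from $R_l{\bf q}_l$ by at most $\int\max_{\bf r}|{\bf v}|\,dt$, where ${\bf v}$ is the field (\ref{sphere}) and the integral is over the window. The increment of $\ln J$ over the following interval is a continuous function of the starting point, bounded in modulus by the integral of $\max_{\bf r}|\omega|$ over that interval. By dominated convergence its mean tends to $-H(T)$ as $\delta\to0$. The convergence is uniform in $l$ because $a$ is stationary. The window itself contributes $O(\delta)$.

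Thus for small $\delta$ the mean entropy loss in each period is at least $(g_z-\epsilon)(T+\delta)$. Shifting the whole schedule by a uniform random fraction of the period makes the flow stationary and does not affect this estimate. Hence $\sigma\ge g_z-\epsilon$, which proves (\ref{max}).

For exponential correlations the constant is optimal already in two dimensions, at any Kubo number. Let $\psi$ be a homogeneous Gaussian field on the two-dimensional torus, with correlations decaying as $e^{-|t|/\tau}$ and all wave vectors of the same length $k_0$. Take
$${\bf v}=\nabla^\perp\psi+\varepsilon\nabla\psi,\qquad \omega=-\varepsilon k_0^2\psi,\qquad D=\varepsilon^2k_0^4\langle\psi^2\rangle\tau .$$
Since ${\bf v}\cdot\nabla\psi=\varepsilon|\nabla\psi|^2$, It\^o's formula for $\psi(t,{\bf q}(t))$ gives
\begin{equation}
\dot\Gamma=-\Gamma/\tau-\varepsilon^2k_0^2\,\langle|\nabla\psi(t,{\bf q}(t))|^2\rangle_0 .
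\end{equation}
The last average equals $\langle J^{-1}|\nabla\psi|^2\rangle_t$. By (\ref{change}) and (\ref{renyi}),
$$\langle(J^{-1}-1)^2\rangle_t=\langle J^{-1}\rangle_0-1\le e^{2Dt}-1 .$$
So as $\varepsilon\to0$ that average tends to $k_0^2\langle\psi^2\rangle$, uniformly on bounded intervals, and $\Gamma(t)/D\to-(1-e^{-t/\tau})$. Hence $H(T)/DT$ is arbitrarily close to one for large $T$ and small $\varepsilon$, whatever the amplitude of $\psi$.

\section{Generalization for partial sums of the Lyapunov exponents}

The results above hold on any compact phase space. We can therefore apply them to the motion of tangent planes, a lift commonly used in the study of Lyapunov exponents \cite{Bax,BBP}. Let ${\bf v}=\sum a_j{\bf w}_j$ be an incompressible flow on a flat $d$-dimensional torus, with $C^3$ fields ${\bf w}_j$. Let $E$ be a $k$-dimensional plane carried by the linearized flow, $P$ the orthogonal projector on it, and $\Lambda(t)$ the stretching factor of $k$-dimensional volumes in $E$. Then $d\ln\Lambda/dt={\rm tr}\,(P\nabla{\bf v})$.

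The tangent space to the Grassmannian at $E$ consists of the linear maps from $E$ to $\mathbb R^d/E$. By incompressibility, volumes in $\mathbb R^d/E$ are multiplied by $1/\Lambda$. So the flow of pairs $({\bf q},E)$ has the Jacobian $\Lambda^{-(d-k)}\Lambda^{-k}=\Lambda^{-d}$. This flow is again of the form (\ref{class}), with $\phi_j=-d\,{\rm tr}\,(P\nabla{\bf w}_j)$.

The velocity is stationary and preserves volume, so the Oseledets theorem \cite{Oseledets} applies. For almost every initial point and plane, $t^{-1}\ln\Lambda$ tends to $\lambda_1+\dots+\lambda_k$. Let $D_k$ be the constant (\ref{D}) of the lifted flow. From (\ref{as}) we obtain
\begin{equation}
\lambda_1+\dots+\lambda_k\le D_k/d .
\end{equation}
For independent amplitudes with completely monotone correlations this reads
\begin{equation}
\lambda_1+\dots+\lambda_k\le d\,\max_{{\bf r},P}\int_0^\infty\big\langle{\rm tr}\,[P\nabla{\bf v}(t,{\bf r})]\;{\rm tr}\,[P\nabla{\bf v}(0,{\bf r})]\big\rangle\,dt .
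\label{partial}
\end{equation}
In the isotropic case,
$$\int_0^\infty\langle\nabla_jv_i(t,{\bf r})\nabla_lv_m(0,{\bf r})\rangle\,dt=\kappa\,[(d+1)\delta_{im}\delta_{jl}-\delta_{ij}\delta_{lm}-\delta_{il}\delta_{jm}],$$
and the right-hand side of (\ref{partial}) is $\kappa\,d\,k(d-k)$. This is the sum of the first $k$ exponents of the Kraichnan model \cite{LeJan,FGV}.

\appendix

\section{Properties of the functional $g$}

By Bochner's theorem, $\tilde\chi(z)$ is a positive superposition of the fractions $1/(z-i\nu)$. Hence ${\rm Re}\,\tilde\chi>0$ for ${\rm Re}\,z>0$. The inequality $|\tilde\chi|^2\le g\,{\rm Re}\,\tilde\chi$ is equivalent to $|\tilde\chi-g/2|\le g/2$. So $g$ is the smallest number such that the disc with the diameter $[0,g]$ contains all values of $\tilde\chi$. Consequently $g$ is subadditive, and $g\ge{\rm Re}\,\tilde\chi(p)$ for all $p>0$.

For $\chi=e^{-\gamma|t|}$ we have $1/\tilde\chi=z+\gamma$ and $g=1/\gamma$. For $\chi=\int e^{-\gamma|t|}d\mu(\gamma)$ with $\mu\ge0$, the triangle inequality gives $g\le\int d\mu/\gamma=\int_0^\infty\chi\,dt$. The opposite inequality follows by letting $p\to0$. Thus $g=\int_0^\infty\chi\,dt$ for completely monotone $\chi$.

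Oscillating correlations behave differently. For $\chi=e^{-\gamma|t|}\cos\nu t$ we have $1/\tilde\chi=z+\gamma+\nu^2/(z+\gamma)$, so that $g=1/\gamma$. The Eulerian integral is only $\gamma/(\gamma^2+\nu^2)$, and by (\ref{max}) the Lagrangian one can exceed it.

Suppose that $\chi$ is real, that $\chi'(0+)$ exists, and that $g<\infty$. The function $F=1/\tilde\chi-1/g$ has a non-negative real part in the right half-plane, and $F(p)/p\to1/\chi_0$ as $p\to+\infty$. The Herglotz representation of such a function gives $F(p)\ge p/\chi_0$, that is
$$\chi_0-p\tilde\chi(p)\ge\frac{\chi_0^2}{gp+\chi_0}.$$
Multiplying by $p$ and letting $p\to\infty$ we find $|\chi'(0+)|\ge\chi_0^2/g$. Therefore $g=\infty$ whenever $\chi'(0+)=0$.

Finally, let $\omega=\sum_{\bf k}\omega_{\bf k}(t)e^{i{\bf k}\cdot{\bf r}}$ be homogeneous on a torus, with $c_{\bf k}(t)=\langle\omega_{\bf k}(t)\omega_{\bf k}^*(0)\rangle$. Let the solenoidal part of the velocity be independent of $\omega$, and include it in ${\bf u}$. The real and imaginary parts of $\sqrt2\,\omega_{\bf k}$ form a group of two amplitudes, and the groups for different pairs $\pm{\bf k}$ are independent. The correlation matrix of a group is diagonalized by a constant unitary matrix, with the eigenvalues $c_{\bf k}$ and $c_{\bf k}^*=c_{-{\bf k}}$. So (\ref{pass}) holds with $G$ equal to $g[c_{\bf k}]=g[c_{-{\bf k}}]$ times the unit matrix. The corresponding vector $\phi=\sqrt2(\cos{\bf k}\cdot{\bf r},-\sin{\bf k}\cdot{\bf r})$ has $|\phi|^2=2$. Hence $D=\sum_{\bf k}g[c_{\bf k}]$. When all $c_{\bf k}$ are completely monotone, this is the right-hand side of (\ref{LE}).

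\begin{thebibliography}{99}
\bibitem{FF} G. Falkovich and A. Fouxon, {\it Entropy production away from the equilibrium}, arXiv:nlin/0312033.
\bibitem{Ruelle} D. Ruelle, J. Stat. Phys. {\bf 85}, 1 (1996).
\bibitem{Fouxon} I. Fouxon, {\it Evolution to a singular measure and two sums of Lyapunov exponents}, arXiv:1008.0076.
\bibitem{LeJan} Y. Le Jan, Z. Wahrsch. verw. Gebiete {\bf 70}, 609 (1985).
\bibitem{FGV} G. Falkovich, K. Gaw\c{e}dzki and M. Vergassola, Rev. Mod. Phys. {\bf 73}, 913 (2001).
\bibitem{BDES} G. Boffetta, J. Davoudi, B. Eckhardt and J. Schumacher, Phys. Rev. Lett. {\bf 93}, 134501 (2004).
\bibitem{DMV} A. Dhanagare, S. Musacchio and D. Vincenzi, {\it Weak-strong clustering transition in renewing compressible flows}, arXiv:1411.0110.
\bibitem{GM} K. Gustavsson and B. Mehlig, {\it Lyapunov exponents for particles advected in compressible random velocity fields at small and large Kubo numbers}, arXiv:1307.3899.
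\bibitem{Bax} P. H. Baxendale, Probab. Theory Relat. Fields {\bf 81}, 521 (1989).
\bibitem{BBP} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, Invent. Math. {\bf 227}, 429 (2022).
\bibitem{LLZ} Z. Liu, Z. Liu and L. Zhang, {\it Lyapunov exponents of volume-preserving stochastic flows: quantitative lower bounds and positivity criteria}, arXiv:2612.31843.
\bibitem{FK} A. Fannjiang and T. Komorowski, Ann. Appl. Probab. {\bf 9}, 591 (1999).
\bibitem{KLO} T. Komorowski, C. Landim and S. Olla, {\it Fluctuations in Markov Processes} (Springer, 2012).
\bibitem{LZ} T. J. Lyons and W. Zheng, Ast\'erisque {\bf 157--158}, 249 (1988).
\bibitem{Willems} J. C. Willems, Arch. Rational Mech. Anal. {\bf 45}, 321 (1972).
\bibitem{GC} C. W. Gardiner and M. J. Collett, Phys. Rev. A {\bf 31}, 3761 (1985).
\bibitem{Oseledets} V. I. Oseledets, Trans. Moscow Math. Soc. {\bf 19}, 197 (1968).
\end{thebibliography}

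\end{document}
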